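\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\begin{document}
\title{Natural boundaries of products over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the Dirichlet series counting multiplicative partitions has the
imaginary axis as its natural boundary, although it has no zeros and its
singularities accumulate only at the origin. The same boundary occurs for
$\prod_{n\geq2}h(n^{-s})$ whenever $h$ is a non-constant rational function with
$h(0)=1$, and for the corresponding products over residue classes and ideals.
\end{abstract}
\maketitle

\section{Introduction}
The number of ways of writing an integer as an unordered product of factors
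greater than 1 has been studied since MacMahon \cite{Mac} and Oppenheim
\cite{Opp}. Its generating function is
\begin{equation}\label{eq:Opp}
\prod_{n\geq2}\frac{1}{1-n^{-s}}=\exp\sum_{k\geq1}\frac{\zeta(ks)-1}{k}.
\end{equation}
The right hand side gives a continuation to $\Re s>0$, with essential
singularities at the points $1/k$. Can one go further?

For products over the primes such questions were answered long ago. Landau and
Walfisz \cite{LW} showed that $\sum p^{-s}$ cannot be continued across the
imaginary axis. Estermann \cite{Est} proved the same for $\prod_p h(p^{-s})$,
where $h$ is an integral polynomial with $h(0)=1$ which is not a product of
cyclotomic polynomials, and Dahlquist \cite{Dahl} treated analytic $h$. These
proofs find zeros or singularities close to each point of the axis. The function
(\ref{eq:Opp}) has none, except near the origin. The poles of its factors are
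dense on the axis, but that decides nothing, since the same is true of the Euler
product for $\zeta$.

The question has come up again in the theory of partition zeta functions, in which
$n$ is restricted to a given set. Continuation to the right half-plane for
arithmetic progressions was studied by Ono, Rolen and Schneider \cite{ORS}.
In \cite{Sub} the natural boundary is obtained for some sets which supply
sufficiently many poles, and it is predicted, but left open, under a congruence
condition, where the poles are too sparse. Goulden \cite[Section 15]{Gou} asks
whether $\sum_{n\geq2}\operatorname{arctanh}(n^{-s})$ can be continued to points
of the imaginary axis. We know of no earlier proof of a natural boundary for this
series or for (\ref{eq:Opp}).

In this paper we study series of dilates $\sum c_kZ(ks)$, where $Z$ is a Dirichlet
series with a functional equation. We show that the imaginary axis is the natural
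boundary if $c_k$ is essentially a power of $k$ times a trigonometric polynomial
(Theorem~\ref{thm:Poly}). The proof tests the boundary values against the
oscillating factor of the functional equation, a device familiar from
$\Omega$-theorems, see \cite{CN}. We get the same boundary for every sequence
$c_k$ whose power series has a finite radius of convergence greater than 1
(Theorem~\ref{thm:Exp}). Here we adapt the method of right limits, which is due to
Agmon \cite{Ag} and to Breuer and Simon \cite{BS}.

Together these results give an analogue of the theorems of Estermann and
Dahlquist in which the cyclotomic exceptions have disappeared
(Theorem~\ref{thm:Prod}). In particular, the imaginary axis is the natural
boundary of (\ref{eq:Opp}) and of the partition zeta function of every residue
class (Corollary~\ref{cor:Part}), and Goulden's question has a negative answer
(Corollary~\ref{cor:Arc}). All results are unconditional.

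\section{Series of dilates}
Write $s=\sigma+it$. Let $Z(s)=\sum a_n\lambda_n^{-s}$, where
$1<\lambda_1<\lambda_2<\dots\to\infty$, converge absolutely for large $\sigma$.
We call $Z$ \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(A)] $Z$ is meromorphic in $\C$, has finitely many poles, and grows at most
polynomially in each vertical strip.
\item[(B)] There are constants $d,\mu>0$, $0<\eta\leq\frac12$ and $\kappa\in\C$
with $\Re\kappa>0$, and a series $W(s)=\sum b_me^{\nu_ms}$ with
$0=\nu_1<\nu_2<\dots$ and $b_1\neq0$, absolutely convergent for $\sigma<0$, such
that for every $\delta>0$
\[
Z(s)=X(s)\big(W(s)+\mathcal{O}_\delta(t^{-\eta})\big),\qquad
X(s)=(s/i)^{\kappa-ds}\mu^s,
\]
as $t\to+\infty$, uniformly in $-t\leq\sigma\leq-\delta$. The same holds for
$\overline{Z(\bar s)}$, possibly with other constants and another series.
\end{enumerate}

Condition (B) is what remains of a functional equation after Stirling's formula
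has been applied. Indeed, for $\alpha>0$ and $-t\leq\sigma\leq0$ we have
\[
\frac{\Gamma(\beta-\alpha s)}{\Gamma(\gamma+\alpha s)}
=C\,(s/i)^{\beta-\gamma-2\alpha s}(e/\alpha)^{2\alpha s}
\big(1+\mathcal{O}(1/t)\big)
\]
with a constant $C\neq0$. Moreover, finitely many terms with $0<\lambda_n\leq1$
may be deleted from a Dirichlet series without destroying (B). They are bounded in
this sector, whereas $|X(s)|\gg t^{\Re\kappa}$, so we only have to take
$\eta\leq\Re\kappa$. After such a deletion, the Riemann and Dedekind zeta
functions, all functions of positive degree in the Selberg class, and the Epstein
zeta functions of positive definite forms are admissible. So is
$q^{-s}\zeta(s,a/q)$ for $1\leq a\leq q$. To see this, use Hurwitz's formula
\cite[\S2.17]{Tit}
\[
\zeta(s,x)=2(2\pi)^{s-1}\Gamma(1-s)\sum_{m\geq1}
m^{s-1}\sin\big(\tfrac{\pi s}{2}+2\pi mx\big)\qquad(\sigma<0),
\]
and note that one of the two exponentials in the sine is smaller than the other by
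the factor $e^{-\pi|t|}$.

From now on $Z$ is admissible.

\begin{Lem}\label{Lem:Basic}
There are constants $A>0$ and $T_0\geq1$ with the following properties.
\begin{enumerate}
\item For $\sigma\geq-1$ and $t\geq T_0$ we have $Z(s)\ll t^A\lambda_1^{-\sigma}$,
and $Z^{(l)}(it)\ll_l t^A$ for all $l\geq0$.
\item We have $Z(it)\ll_\epsilon t^{\Re\kappa+\epsilon}$ for $t\geq T_0$, and
$\sum|a_n|\lambda_n^{-\sigma}$ diverges for some $\sigma>0$.
\item If $I\subset(0,\infty)$ is a compact interval, $\psi\in C_c^\infty(I)$,
$\sigma\geq0$ and $kI\subset[T_0,\infty)$, then
\[
\int Z(k\sigma+ikt)\psi(t)\,dt\ll_{l,I} k^{A-l}\|\psi^{(l)}\|_1\qquad(l\geq0).
\]
\end{enumerate}
\end{Lem}
\begin{proof}
The first statement follows from (A) and Cauchy's estimates. The Lindel\"of
function of $Z$ for $t\to+\infty$ is finite and convex, hence continuous. By (B)
it equals $\Re\kappa-d\sigma$ for $\sigma<0$. So it has the value $\Re\kappa$ at 0
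and is positive for small $\sigma>0$, which gives (2). Finally, for $l\geq1$ the
function
\[
\frac{(-1)^l}{(l-1)!}\int_0^\infty x^{l-1}Z(s+x)\,dx
\]
is an $l$-fold primitive of $Z$ and is $\ll_l t^A$ for $\sigma\geq0$, $t\geq T_0$.
Integrating by parts $l$ times we obtain (3).
\end{proof}

Let $\P$ be the set of all $s$ such that $ks$ is a pole of $Z$ for some integer
$k\geq1$. This set can accumulate only at 0. If $c_k$ grows at most polynomially,
then
\[
F(s)=\sum_{k\geq1}c_kZ(ks)
\]
is meromorphic in $\sigma>0$, with all its poles in $\P$. We say that the
imaginary axis is the \emph{natural boundary} of a function if it has no
meromorphic continuation to a neighbourhood of any point of the axis. If it has
such a continuation, then it is holomorphic in a neighbourhood of some square
\begin{equation}\label{eq:Square}
Q=\{s:|\sigma|\leq r,\ |t-t_0|\leq r\},\qquad 0<2r<|t_0|,\quad Q\cap\P=\emptyset.
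\end{equation}
By complex conjugation we may always suppose that $t_0>0$.

\section{Coefficients of polynomial size}
We begin with the coefficients which arise from singularities on the unit circle.

\begin{Theo}\label{thm:Poly}
Let $\beta$ be real, let $\A\subset[0,2\pi)$ be finite and non-empty, and suppose
that
\[
c_k=k^\beta\sum_{\alpha\in\A}r_\alpha e^{ik\alpha}+\mathcal{O}(k^{\beta-1})
\]
with all $r_\alpha\neq0$. Then the imaginary axis is the natural boundary of $F$.
\end{Theo}

Near a point of the axis, the number of dilates which contribute to the frequency
$T\log T$ is of order at least $T$. The next lemma rearranges them into a dual
sum, from which we shall be able to isolate one term. For
$\psi\in C_c^\infty((0,\infty))$ we put
\[
\Psi(v)=v^{\beta-1}\psi(1/v),\qquad \widehat\Psi(\xi)=\int\Psi(v)e^{i\xi v}\,dv .
\]

\begin{Lem}\label{Lem:Dual}
For $V,\psi\in C_c^\infty((0,\infty))$ and real $\alpha$ we have
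\[
\sum_{k\geq1}k^\beta e^{ik\alpha}\int V(kt)\psi(t)\,dt
=\sum_{w\in\alpha+2\pi\Z}\int\tau^\beta V(\tau)\widehat\Psi(w\tau)\,d\tau .
\]
\end{Lem}
\begin{proof}
The function $x\mapsto x^\beta\int V(xt)\psi(t)\,dt$ lies in
$C_c^\infty((0,\infty))$. By Poisson's formula the left hand side is the sum over
$w$ of $\iint x^\beta e^{iwx}V(xt)\psi(t)\,dt\,dx$. Substitute $x=\tau/t$ and then
$t=1/v$.
\end{proof}

We now choose the test functions. Fix $I=[t_0-r,t_0+r]$ with $0<2r<t_0$, put
$v_0=1/t_0$, and fix $\alpha_0\in\A$. Define
\[
\varphi(\tau)=d\tau\log\tau-\tau\log\mu,\quad\text{so that}\quad
X(i\tau)=\tau^\kappa e^{-i\varphi(\tau)}\qquad(\Re\tau>0).
\]
Let $w_0$ tend to $+\infty$ through $\alpha_0+2\pi\Z$, and determine $T$ by
$\varphi'(T)=v_0w_0$. Then $w_0\asymp\log T$ and
\begin{equation}\label{eq:Phi}
\varphi'(u)=v_0w_0+d\log(u/T).
\end{equation}
Fix a smooth function $\chi$ which is supported in $[\frac12,\frac32]$ and equals
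1 on $[\frac23,\frac43]$, and set
\[
L=\frac{T}{\log T},\qquad g(u)=\exp\Big(i\varphi(u)-\frac{(u-T)^2}{L^2}\Big),
\qquad G(\xi)=\chi\Big(\frac{\xi}{w_0T}\Big)g\Big(\frac{\xi}{w_0}\Big).
\]
A quantity is called \emph{negligible} if it is $\mathcal{O}(T^{-N})$ for every
$N$.

\begin{Lem}\label{Lem:Test}
For large $T$ there is a function $\psi\in C_c^\infty(I)$ such that, for all fixed
$l,N\geq0$,
\begin{enumerate}
\item $\widehat\Psi(\xi)=G(\xi)+\mathcal{O}\big(T^{-N}(1+|\xi|)^{-N}\big)$ for all
real $\xi$;
\item $\|\psi^{(l)}\|_1\ll T^{1/2}(T\log T)^l$;
\item $\int f(t)\psi(t)\,dt\ll T^{1-l}\|f\|_{C^l(I)}$ for all $f\in C^\infty(I)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\Psi_0$ be the function with $\widehat\Psi_0=G$, that is,
\[
\Psi_0(v)=\frac{w_0}{2\pi}\int\chi(u/T)e^{-(u-T)^2/L^2}
e^{i(\varphi(u)-w_0vu)}\,du .
\]
Fix a smooth function $\phi$ which is supported in $\{1/t:t\in I\}$ and equals 1
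near $v_0$, and define $\psi$ by $\Psi=\phi\Psi_0$. Suppose that $\phi(v)\neq1$.
By (\ref{eq:Phi}) the derivative of the phase has modulus $\gg w_0|v-v_0|$. Its
$j$-th derivative is $\ll T^{1-j}$ for $j\geq2$, and the $j$-th derivative of the
amplitude is $\ll L^{-j}$. Repeated integration by parts shows that $\Psi_0(v)$
and each of its derivatives are $\ll T^{-N}|v-v_0|^{-N}$ for large $N$. This
proves (1).

The function $G$ is supported where $\xi\asymp T\log T$, and both $\|G\|_1$ and
$\|G\|_2^2$ are $\ll w_0L\ll T$. Hence (2) follows from Plancherel's theorem. With
$f_1(v)=\phi(v)v^{-1-\beta}f(1/v)$ we have
\[
\int f\psi\,dt=\int f_1\Psi_0\,dv
=\frac1{2\pi}\int G(\xi)\widehat f_1(-\xi)\,d\xi ,
\]
and (3) follows from $\widehat f_1(-\xi)\ll|\xi|^{-l}\|f\|_{C^l(I)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Poly}]
Suppose that $F$ is holomorphic near the square (\ref{eq:Square}), and take $\psi$
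from Lemma~\ref{Lem:Test}. Integrate $F(\sigma+it)$ against $\psi$ and let
$\sigma$ decrease to 0. By Lemma~\ref{Lem:Basic}(3) we may pass to the limit term
by term, so that
\[
\int F(it)\psi(t)\,dt=\sum_kc_k\int Z(ikt)\psi(t)\,dt .
\]
The left hand side is negligible by Lemma~\ref{Lem:Test}(3). Let $Y(\tau)$ be the
product of $Z(i\tau)$ with a fixed smooth function which vanishes for
$\tau\leq T_0$ and equals 1 for $\tau\geq2T_0$. Replacing $Z(ikt)$ by $Y(kt)$
changes a bounded number of terms, each by a negligible amount. Hence
$\sum c_kI_k$ is negligible, where $I_k=\int Y(kt)\psi(t)\,dt$.

Put $\gamma=\beta+\Re\kappa$. Lemmas~\ref{Lem:Basic} and \ref{Lem:Test} give, for
every $l$,
\begin{equation}\label{eq:Ik}
I_k\ll T^{1-l}k^{A+l},\qquad I_k\ll k^{A-l}T^{1/2}(T\log T)^l,\qquad
I_k\ll k^{\Re\kappa+\epsilon}T^{1/2}.
\end{equation}
We use the first bound for $k<T^{1-\epsilon}$, the second for $k>T^{1+\epsilon}$,
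and the third in between. For small $\epsilon$ this shows that the error term in
$c_k$ contributes $\mathcal{O}(T^{\gamma+2/3})$.

In the remaining sum replace $Y(\tau)$ by $V(\tau)=Y(\tau)\chi_0(\tau/T^2)$, where
$\chi_0$ is smooth, equals 1 on $[0,1]$ and vanishes on $[2,\infty)$. This affects
only $k\gg T^2$. The derivatives of $t\mapsto\chi_0(kt/T^2)$ are bounded on $I$,
uniformly in $k$ and $T$. So the second bound in (\ref{eq:Ik}) applies to the
change, which is therefore negligible. By Lemma~\ref{Lem:Dual} and
Lemma~\ref{Lem:Test}(1) we now have
\begin{equation}\label{eq:Contra}
\sum_{\alpha\in\A}r_\alpha\sum_{\substack{w\in\alpha+2\pi\Z\\ w>0}}S_w
\ll T^{\gamma+2/3},\qquad S_w=\int\tau^\beta Y(\tau)G(w\tau)\,d\tau .
\end{equation}
Here we have used that $\tau\ll T\log T$, and thus $V(\tau)=Y(\tau)$, whenever
$G(w\tau)\neq0$. Writing $\rho=w_0/w$ we have
\[
S_w=\rho^{\beta+1}\int u^\beta Y(\rho u)\chi(u/T)g(u)\,du .
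\]
We shall show that the term $w=w_0$ is too large for (\ref{eq:Contra}) to hold.

Suppose first that $w>T^{1/10}$. Then $S_w=0$ unless $w\ll T\log T$. The $l$-th
derivative of $u\mapsto Y(\rho u)$ is $\ll T^A\rho^l\ll T^{A-l/11}$, while
$\varphi'(u)\asymp\log T$. Repeated integration by parts shows that all these
terms together are negligible.

Now let $w\leq T^{1/10}$, so that $Y(\rho u)=Z(i\rho u)$. Put $\delta=\eta/(2d)$
and $y=\delta/\rho$. We restrict the integral to $U=[2T/3,4T/3]$ and then move the
path to $U+iy$. The error is negligible. Indeed, on the discarded parts and on the
two vertical segments the Gaussian factor is $\ll\exp(-\frac1{10}\log^2T)$, we
have $|e^{i\varphi}|\leq1$, and the other factors are bounded by a power of $T$.
On the new path the argument of $Z$ is $-\delta+i\rho u$, and (B) applies. We
expand the remaining factors by Taylor's formula. Since $y\ll T^{1/10}$, this
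causes a relative error $\mathcal{O}(T^{-1/2})$. Up to a negligible term we obtain
\[
S_w=\rho^{\beta+\kappa+1}\int_Uu^\gamma E(u)e^{i\Theta(u)}
\big(W(-\delta+i\rho u)+\mathcal{O}(wT^{-\eta})\big)\,du,
\]
where
\begin{align*}
E(u)&=\exp\big(-(u-T)^2/L^2-y\varphi'(u)+\delta\varphi'(\rho u)\big),\\
\Theta(u)&=\varphi(u)-\varphi(\rho u)+\Im\kappa\,\log u .
\end{align*}

For $w=w_0$ we have $\rho=1$ and $y=\delta$, so that all terms involving $\varphi$
cancel. Substitute $u=T+Lx$ and integrate the series for $W$ term by term. The
terms with $m\geq2$ tend to 0 by the Riemann--Lebesgue lemma, and dominated
convergence gives
\begin{equation}\label{eq:Main}
S_{w_0}=\big(b_1\sqrt\pi+o(1)\big)LT^{\beta+\kappa}.
\end{equation}

For $w\neq w_0$ note that $y\varphi'(u)\geq\delta v_0w/2$ on $U$ by
(\ref{eq:Phi}), and that $e^{\delta\varphi'(\rho u)}\ll(\rho T)^{\eta/2}$. The
function $u^\gamma E(u)$ is a product of three monotonic functions and a Gaussian.
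Hence its maximum and its total variation on $U$ are
\[
\ll T^\gamma(\rho T)^{\eta/2}e^{-\delta v_0w/2}.
\]
The $m$-th term of $W$ leads to the phase $\Theta(u)+\nu_m\rho u$, whose second
derivative is $d(1-\rho)/u+\mathcal{O}(T^{-2})$. Since $|w-w_0|\gg1$, we have
$|1-\rho|\gg1/\log T$. By the second derivative test \cite[Lemma 4.4]{Tit}, the
integral of the corresponding exponential over any subinterval of $U$ is
$\ll(T\log T)^{1/2}$, uniformly in $m$. Partial integration and the absolute
convergence of $W$ now yield
\[
S_w\ll\rho^{\gamma+1+\eta/2}\,w\,e^{-\delta v_0w/2}\,
T^{\gamma+\eta/2}\big((T\log T)^{1/2}+T^{1-\eta}\big),
\]
again up to a negligible term. As $\eta\leq\frac12$, the sum over all
$w\leq T^{1/10}$ other than $w_0$ is
$\ll T^{\gamma+1-\eta/2}(\log T)^{\mathcal{O}(1)}$. On the other hand
$|S_{w_0}|\asymp T^{\gamma+1}/\log T$ by (\ref{eq:Main}). This contradicts
(\ref{eq:Contra}).
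\end{proof}

\section{Exponentially small coefficients}
If $c_k$ decays exponentially, the series for $F$ and all its derivatives converge
on the axis outside $\P$ and the origin. The boundary values are then smooth, and
we need a different argument. In return, no regularity of the coefficients is
required. We use the maximum principle in the following form.

\begin{Lem}\label{Lem:PL}
Let $u$ be subharmonic near the rectangle $|x-x_0|\leq w/2$, $|y|\leq H$. Suppose
that $u\leq a$ on the vertical sides and $u\leq a+B$ on the horizontal sides,
where $B\geq0$. Then $u\leq a+4Be^{-\pi H/(4w)}$ on the part of the rectangle with
$|y|\leq H/2$.
\end{Lem}
\begin{proof}
Compare $u$ with the harmonic function
\[
a+\sqrt2\,B\cos\frac{\pi(x-x_0)}{2w}\,\cosh\frac{\pi y}{2w}\Big/
\cosh\frac{\pi H}{2w}.\qedhere
\]
\end{proof}

\begin{Theo}\label{thm:Exp}
Suppose that $\limsup|c_k|^{1/k}=e^{-C}$ with $0<C<\infty$. Then the imaginary
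axis is the natural boundary of $F$.
\end{Theo}
\begin{proof}
Suppose that $F$ is holomorphic near the square (\ref{eq:Square}). Fix
$\epsilon>0$ with $\epsilon<C/10$ and $128\epsilon<\pi rd$.

We first select indices, in the manner of P\'olya's peaks. Put $u_k=|c_k|e^{Ck}$,
so that $u_k\leq e^{o(k)}$. Let $K_0$ run through a sequence along which
$u_{K_0}=e^{o(K_0)}$, and let $K$ be an index at which $u_ke^{-\epsilon|k-K_0|}$
is maximal. From $u_K\geq u_{K_0}e^{\epsilon|K-K_0|}$ we get $K\sim K_0$. Together
with the triangle inequality this gives
\begin{equation}\label{eq:Peak}
|c_K|=e^{-CK+o(K)},\qquad |c_{K+j}|\leq|c_K|e^{-Cj+\epsilon|j|}\quad(j>-K).
\end{equation}
All limits below refer to $K\to\infty$ through these indices.

Put $\ell=d\log K$ and $s=it_0+z/\ell$, where $z=x+iy$ lies in the rectangle
$\mathcal{R}$ given by $-2C\leq x\leq0$, $|y|\leq r\ell$. We have
\begin{equation}\label{eq:X}
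X(ks)=(ks/i)^\kappa\exp\big(-dsk\log k+kP(s)\big),\qquad
P(s)=s\log\mu-ds\log(s/i).
\end{equation}
Since $P$ is purely imaginary on the axis, $\Re P(s)\ll1/\log K$ in $\mathcal{R}$.
Set $M(s)=c_KX(Ks)$. Using Lemma~\ref{Lem:Basic}(1) if $k\sigma\geq-1$, and (B)
otherwise, we find that in $\mathcal{R}$
\begin{equation}\label{eq:Crude}
|M(s)|=e^{K(|x|-C)+o(K)},\qquad
|c_kZ(ks)|\leq e^{k(|x|-C)+o(K)}\quad(k\leq2K).
\end{equation}

More can be said if $x\leq-C/2$ and $\sqrt K\leq k=K+j\leq2K$. Then
$k\sigma\to-\infty$, and so $Z(ks)=(b_1+o(1))X(ks)$ by (B). We also have
$k\log k-K\log K=j(\log K+\mathcal{O}(1))$. Hence (\ref{eq:Peak}) and (\ref{eq:X})
imply
\begin{equation}\label{eq:Fine}
\frac{c_{K+j}Z((K+j)s)}{M(s)}\ll e^{j(|x|-C)+2\epsilon|j|}.
\end{equation}
For fixed $j$ and bounded $z$, the left hand side of (\ref{eq:Fine}) equals
\[
b_1e^{ij\vartheta_K}\frac{c_{K+j}}{c_K}e^{-jz}+o(1),\qquad
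i\vartheta_K=P(it_0)-idt_0(\log K+1).
\]
Here $\vartheta_K$ is real. By (\ref{eq:Peak}) we may pass to a subsequence along
which this expression tends to $\beta_je^{-jz}$ for each $j\in\Z$. Note that
$\beta_0=b_1\neq0$.

Now consider
\[
R_K(z)=\frac1{M(s)}\Big(F(s)-\sum_{k<K}c_kZ(ks)\Big).
\]
This function is holomorphic in $\mathcal{R}$, and it is bounded there by
$e^{\mathcal{O}(K)}$.

In the strip $-C-4\epsilon\leq x\leq-C-3\epsilon$ we have
$|M(s)|\geq e^{3\epsilon K+o(K)}$, whereas $F(s)$ and the terms with $k<\sqrt K$
are bounded by $e^{o(K)}$. The other terms are controlled by (\ref{eq:Fine}). Thus
$R_K$ is uniformly bounded in this part of $\mathcal{R}$, and it tends to
$-\sum_{j<0}\beta_je^{-jz}$.

In the strip $-C+3\epsilon\leq x\leq-C+4\epsilon$ we write
\[
M(s)R_K(z)=\sum_{K\leq k\leq2K}c_kZ(ks)+E(s),\qquad
E(s)=F(s)-\sum_{k\leq2K}c_kZ(ks).
\]
The series for $F$ converges uniformly on the closed right half of $Q$. Therefore
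$|E(s)|\leq e^{-2CK+o(K)}$ for $x=0$. Throughout $\mathcal{R}$ we have
$|E(s)|\leq e^{2CK+o(K)}$ by (\ref{eq:Crude}). So the subharmonic function
$\log|E(s)|-2K(|x|-C)$ is at most $o(K)$ on the vertical sides of $\mathcal{R}$,
and at most $\mathcal{O}(K)$ on the horizontal sides. By Lemma~\ref{Lem:PL} it is
at most $o(K)$ for $|y|\leq r\ell/2$. For these $y$ we get
$|E(s)/M(s)|\leq e^{-3\epsilon K+o(K)}$ in our strip. By (\ref{eq:Fine}), $R_K$ is
uniformly bounded there, and it tends to $\sum_{j\geq0}\beta_je^{-jz}$.

Finally, apply Lemma~\ref{Lem:PL} to $\log|R_K|$ on the rectangle
$|x+C|\leq4\epsilon$, $|y|\leq r\ell/2$. We may take $a=\mathcal{O}(1)$ and
$B=\mathcal{O}(K)$, and the exponential factor is
$K^{-\pi rd/(64\epsilon)}\leq K^{-2}$. Hence the functions $R_K$ are locally
uniformly bounded in the whole strip $|x+C|<4\epsilon$. By Montel's theorem a
subsequence converges there to a holomorphic function $R$. Near the right edge $R$
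has period $2\pi i$, so it has this period throughout the strip. By Cauchy's
theorem its mean value over a period does not depend on $x$. But this mean value
is $b_1$ near the right edge and 0 near the left edge, a contradiction.
\end{proof}

\section{Products and multiplicative partitions}
Let $h$ be meromorphic in a neighbourhood of the closed unit disc, with $h(0)=1$,
and write $\log h(z)=\sum_{k\geq1}c_kz^k$ near 0. For large $\sigma$ we define
\[
D(s)=\prod_nh(\lambda_n^{-s})^{a_n}=\exp\sum_{k\geq1}c_kZ(ks).
\]
Unless the $a_n$ are integers, $D$ may have branch points. We therefore state the
result for its logarithmic derivative.

\begin{Theo}\label{thm:Prod}
Suppose that $Z$ is admissible and that $h$ is not the exponential of an entire
function. Then $D'/D$ is meromorphic in $\Re s>0$ and has the imaginary axis as
its natural boundary. If the $a_n$ are integers, then $D$ is meromorphic in
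$\{\Re s>0\}\setminus\P$ and cannot be continued meromorphically to any point of
the axis.
\end{Theo}
\begin{proof}
Given $\sigma_1>0$, choose $N$ such that $\lambda_N^{-\sigma_1}$ is smaller than
the radius of convergence of $\log h$, and put
$Z_N(s)=Z(s)-\sum_{n<N}a_n\lambda_n^{-s}$. Since $Z_N(s)\ll\lambda_N^{-\sigma}$
for large $\sigma$, the formula
\[
D(s)=\prod_{n<N}h(\lambda_n^{-s})^{a_n}\cdot\exp\sum_{k\geq1}c_kZ_N(ks)
\]
gives the asserted continuations to $\sigma>\sigma_1$. It also shows that the
residue of $D'/D$ at a point $s\notin\P$ with $\sigma>0$ is
$\sum_na_n\ord_{\lambda_n^{-s}}h$. A continuation of $D$ would give one of $D'/D$.
So it remains to show that $D'/D$ is not holomorphic near any square
(\ref{eq:Square}). Suppose that it is.

If $h$ has no zero or pole in the open unit disc, then $c_k$ is bounded and
$D'/D=F'$. Hence $F$ is holomorphic near the square as well. If $h$ has zeros or
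poles $\omega$ on the unit circle, then
\[
c_k=-\frac1k\sum_{|\omega|=1}(\ord_\omega h)\,\omega^{-k}+\mathcal{O}(e^{-ck})
\]
for some $c>0$, and this contradicts Theorem~\ref{thm:Poly}. If it has none, then
the radius of convergence of $\log h$ exceeds 1. It is finite by assumption, and
we have a contradiction to Theorem~\ref{thm:Exp}.

In the remaining case we use the singularities of the factors, as in \cite{Est}
and \cite{Dahl}. Let $\omega_0$ be a zero or pole of $h$ of smallest modulus, so
that $0<|\omega_0|<1$. The solutions of $\lambda_n^{-s}=\omega_0$ have real part
$-\log|\omega_0|/\log\lambda_n$ and are spaced at distance $2\pi/\log\lambda_n$.
For every large $n$ there is thus a solution $s_n\in Q$, and the residue of $D'/D$
at $s_n$ must vanish. If $m\neq n$ contributes to this residue, then
$\lambda_m^{-s_n}$ is a zero or pole $\omega$ of $h$ with
$|\omega_0|<|\omega|<1$. It follows that $\lambda_m=\lambda_n^\vartheta$, where
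$\vartheta=\log|\omega|/\log|\omega_0|$ lies in a fixed finite subset of $(0,1)$.
Hence $|a_n|$ is at most a constant times the sum of the corresponding $|a_m|$.
Summing over $n$, we see that $S(x)=\sum_{\lambda_n\leq x}|a_n|$ satisfies
\[
S(x)\leq B\,S(x^{\vartheta_0})+\mathcal{O}(1)
\]
with constants $B$ and $0<\vartheta_0<1$. Iteration gives
$S(x)\ll(\log x)^{\mathcal{O}(1)}$. Then $Z$ converges absolutely for all
$\sigma>0$, contrary to Lemma~\ref{Lem:Basic}(2).
\end{proof}

A non-constant rational function is never the exponential of an entire function.
The examples of Section 2 therefore give the following.

\begin{cor}\label{cor:Part}
Let $h$ be a non-constant rational function with $h(0)=1$, and let $a$ and
$q\geq1$ be integers. Then the imaginary axis is the natural boundary of
\[
\prod_{\substack{n\geq2\\ n\equiv a\ (\mathrm{mod}\ q)}}h(n^{-s}),
\]
and of $\prod_{\mathfrak a}h(\mathrm{N}\mathfrak a^{-s})$, where $\mathfrak a$
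runs over the non-zero proper ideals in the ring of integers of a number field.
\end{cor}

With $h(z)=1/(1-z)$ this covers the series (\ref{eq:Opp}) and the partition zeta
functions of all residue classes. With $h(z)=1+z$ it covers factorisations into
distinct factors. Theorem~\ref{thm:Poly} also applies directly to sums.

\begin{cor}\label{cor:Arc}
The functions $\sum_{n\geq2}\operatorname{arctanh}(n^{-s})$ and
$\sum_{n\geq2}(n^s-1)^{-1}$ are meromorphic in $\Re s>0$ and have the imaginary
axis as their natural boundary.
\end{cor}
\begin{proof}
Take $Z(s)=\zeta(s)-1$, with $c_k=(1-(-1)^k)/(2k)$ and $c_k=1$, respectively.
\end{proof}

The condition on $h$ in Theorem~\ref{thm:Prod} cannot simply be dropped, since
$h(z)=e^z$ leads to $\exp(\zeta(s)-1)$. Our results also leave out irregular
coefficients of polynomial size. For instance, they do not decide the case in
which $c_k$ is the M\"obius function, which corresponds to the Dirichlet series of
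the perfect powers.

\end{document}
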